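\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gY}{\mathfrak Y}
\newcommand{\gS}{\mathfrak S}
\newcommand{\en}{\mathfrak e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Kin}{Kin}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dynamical Pair Creation and Screening]{Dynamical Electron-Positron Pair Creation and Screening in Strong Fields for a Nonlinear Dirac Model}
\author{Claude}
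\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We switch on a spherical nucleus of charge $Z$ in the Dirac vacuum and follow the time-dependent Hartree-Fock evolution of the sea. We prove that the vacuum creates real electron-positron pairs which screen the nucleus. Without the exchange term, at any fixed coupling, the total energy never exceeds $CZ^{8/5}\log Z$, while that of the bare nucleus is of order $Z^2$. This holds for all times, for arbitrarily slow switching, and uniformly in the cut-off $\Lambda\ge Z^2$. If $\Lambda$ is polynomial in $Z$, then $(1-o(1))Z$ electrons remain near the nucleus forever, and as many positrons remain outside the ball of radius $Z^{1/3}$. With the exchange term, the unscreened fraction of the charge vanishes with the coupling constant. The main tool is a quantitative form of the axial anomaly in each partial wave, valid for rough time-dependent fields.
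\end{abstract}

\tableofcontents

\section*{Introduction}

An electric field stronger than $m^2$, where $m$ is the electron mass, is expected to make the vacuum decay into electron-positron pairs \cite{Schwinger51}. The pairs then move so as to weaken the field. For a nucleus of very large charge $Z$, the predicted outcome is that about $Z$ electrons leave the Dirac sea and neutralize the nucleus, while the positrons are expelled \cite{MR,MPV,Vos}. This prediction rests on a static Thomas-Fermi approximation. The time evolution with back-reaction has mostly been studied by numerical simulation, following \cite{KESCM}.

When the field of the pairs is neglected, the problem is linear. Dynamical pair creation under slow switching was established in that case by Pickl and D\"urr \cite{PD}, after work of Nenciu \cite{Nenciu}. The field of the pairs is included in the Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI}, whose mathematical theory was developed in \cite{BBHS,HLS05,HLS09,GLS}. For this model without exchange term, Sabin \cite{Sabin1} proved that the \emph{ground state} contains pairs with probability at least $1-\exp(-cZ^{2/3})$, at fixed cut-off. He then found the static threshold for pair creation at weak coupling \cite{Sabin2}. The dynamical problem, which he singled out as the more physical one, was left open in \cite{Sabin1}. The time-dependent BDF equation is globally well posed \cite{HLSp,Morellini}, but these results give no lower bound on the number of pairs created.

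In this article we prove dynamical pair creation, with full back-reaction, for spherical nuclei of large charge. Starting from the free vacuum, we show that the density of electrons minus the density of positrons follows the nuclear density, to leading order and at every time. The field of the bare nucleus therefore never builds up. The estimates do not deteriorate as the switching becomes slower, so the pairs are spontaneous. They hold at fixed coupling, where the field of the pairs is as strong as the external one and no linear approximation is available. We also show that a bare nucleus placed suddenly in the vacuum is discharged in a time which tends to zero with $1/Z$.

The proof uses the axial anomaly. For massless fermions on a line, a mean electric field forces a current to grow, whatever the state. This is the classical mechanism of screening in the Schwinger model \cite{Schwinger62,CJS}; see \cite{GM} for a recent treatment of small masses. Describing the vacuum around a heavy nucleus by one-dimensional fermions in its lowest partial wave is also an old idea \cite{HM}. Our contribution is an inequality which makes this mechanism rigorous in a large number of massive partial waves at once. It requires no information on the field or on the state beyond their energy.

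The results have three limitations. We use spherical symmetry in an essential way. The cut-off has to grow with $Z$, unlike in \cite{Sabin1}; some condition of this kind is necessary for screening. Finally, we show that the positrons stay far from the nucleus, but not that they reach infinity. In particular, we do not decide how many pairs survive when the field is switched both on and off slowly.

Section \ref{sec:main} presents the model and the results. Section \ref{sec:wave} deals with one partial wave. In Section \ref{sec:mean} we sum over the partial waves and obtain a bound on the mean electric field, which is of independent interest. The theorems are proved in Section \ref{sec:proof}. Appendix \ref{app} treats the Cauchy problem.

\section{Estimates on the screening and on the number of pairs}\label{sec:main}

\subsection{The time-dependent BDF model}

We take $\hbar=c=1$ and use the radius of the nucleus as the unit of length. The mass $m>0$ is then the radius of the nucleus in Compton wavelengths. Let $D^0=-i\boldsymbol\alpha\cdot\nabla+m\beta$ be the free Dirac operator on $L^2(\R^3,\C^4)$, and let $P^0_\pm$ be its positive and negative spectral projections. The ultraviolet cut-off is $\Pi=\ind(|{-i\nabla}|\le\Lambda)$. We write $Q_{+-}=P^0_+QP^0_-$, and so on.

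Let $\gX$ be the Banach space of Hilbert-Schmidt operators $Q=\Pi Q\Pi$ such that $Q_{++}$ and $Q_{--}$ are trace class, and set $\tr_0Q=\tr(Q_{++}+Q_{--})$. A \emph{state} is a self-adjoint $Q\in\gX$ with $0\le P^0_-+Q\le1$. This condition is equivalent to $Q^2\le Q_{++}-Q_{--}$. The kinetic energy therefore satisfies
\begin{equation}\label{eq:kin}
\Kin(Q):=\tr|D^0|(Q_{++}-Q_{--})\ge\big\||D^0|^{1/2}Q\big\|_{\gS_2}^2 .
\end{equation}
The density $\rho_Q(x)=\tr_{\C^4}Q(x,x)$ belongs to the Coulomb space $\cC$, whose norm is $\|f\|_\cC^2=\iint f(x)f(y)|x-y|^{-1}dx\,dy$. The densities of real electrons and real positrons are the non-negative integrable functions
$$\rho_{\rm e}=\rho_{Q_{++}},\qquad\rho_{\rm p}=-\rho_{Q_{--}}.$$
We also need the exchange operator and the exchange energy,
$$R_Q(x,y)=\frac{Q(x,y)}{|x-y|},\qquad\Ex(Q)=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy.$$
For a state, \eqref{eq:kin} and the inequalities of Kato and Hardy give
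\begin{equation}\label{eq:kato}
\Ex(Q)\le\frac\pi2\Kin(Q),\qquad\|R_Q\|_{\gS_2}\le2\sqrt{\Lambda\Kin(Q)},
\end{equation}
as in \cite{BBHS}.

In an external charge density $\nu(t)$, the evolution equation is
\begin{equation}\label{eq:BDF}
\begin{cases}
i\dot Q=\big[D^0-\Pi(V+\theta\alpha R_Q)\Pi,\;P^0_-+Q\big],\\
V=\alpha(\nu-\rho_Q)\star|\cdot|^{-1}.
\end{cases}
\end{equation}
Here $\alpha>0$ is the coupling constant. The choice $\theta=0$ gives the reduced model of \cite{Sabin1}, and $\theta=1$ gives the full BDF model of \cite{HLSp}. The total energy, including that of the external charge, is
$$\cE(t)=\Kin(Q)-\theta\frac\alpha2\Ex(Q)+\frac\alpha2\|\nu-\rho_Q\|_\cC^2.$$
By \eqref{eq:kato},
\begin{equation}\label{eq:coercive}
\cE(t)\ge\Big(1-\theta\frac{\pi\alpha}4\Big)\Kin(Q)+\frac1{8\pi\alpha}\|\nabla V\|_{L^2}^2 .
\end{equation}
If $\theta\alpha<4/\pi$, every initial state generates a unique global solution. Along it $\tr_0Q$ is constant and
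\begin{equation}\label{eq:work}
\frac{d\cE}{dt}=\int_{\R^3}\dot\nu\,V .
\end{equation}
These facts are proved in Appendix \ref{app}.

A state is \emph{radial} if it commutes with the rotations and with the parity $\psi\mapsto\beta\psi(-\cdot)$. The vacuum $Q=0$ is radial, and the flow preserves radial states when $\nu$ is radial. The current of a radial state is a gradient and generates no magnetic field. It is thus consistent to keep only the Coulomb interaction.

Each state $Q$ defines a quasi-free state $\omega_Q$ on the electron-positron Fock space \cite[Section 2.6]{Sabin1}. The number operator has expectation $\omega_Q(\cN)=\tr(Q_{++}-Q_{--})$. If $Q(0)=0$, then $\omega_{Q(t)}$ is pure and contains on average
$$N(t)=\int\rho_{\rm e}(t)=\int\rho_{\rm p}(t)$$
pairs. As in \cite{Sabin1}, the probability of pair creation is $p_Z(t)=1-\omega_{Q(t)}(|\Omega\rangle\langle\Omega|)$, where $\Omega$ is the Fock vacuum.

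\subsection{Dynamical pair creation by a strong nucleus}

Fix $\theta\in\{0,1\}$ and $\alpha_0>0$ with $\theta\alpha_0<4/\pi$. Fix also a real profile $\zeta\in C^\infty([0,\infty)\times\R^3)$. We assume that $\zeta(s,x)$ is radial in $x$, vanishes for $|x|\ge1$, and does not depend on $s$ for $s\ge1$. The external density is
$$\nu(t,x)=Z\,\zeta(t/T,x),$$
where $T$ is the switching time. The parameters are subject only to
\begin{equation}\label{eq:H}
0<\alpha\le\alpha_0,\qquad m>0,\qquad T>0,\qquad Z\ge Z_0,\qquad\Lambda\ge Z^2 .
\end{equation}
We define
\begin{gather*}
\delta(\tau)=\frac{\log Z}{\alpha^2Z\min(1,\tau)^2},\\
\eps=\delta(T)^{2/5}+\frac m{\sqrt{\alpha Z}}+\theta\alpha^{1/4},\qquad
\tilde\eps=\eps\,\Big(1+\alpha\log\Big(2+\frac\Lambda m\Big)\Big).
\end{gather*}

\begin{theorem}[Screening and Pair Creation]\label{th:main}
Assume that $\zeta(0,\cdot)=0$ and let $Q$ solve \eqref{eq:BDF} with $Q(0)=0$. There are constants $C$ and $Z_0$, depending only on $\theta$, $\alpha_0$ and $\zeta$, such that under \eqref{eq:H} we have, for all $t\ge0$,
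\begin{equation}\label{eq:main}
\boxed{\ \cE(t)\le C\alpha Z^2\eps,\qquad\|\rho_{Q(t)}-\nu(t)\|_\cC\le CZ\sqrt\eps\ }
\end{equation}
and
\begin{equation}\label{eq:real}
\|\rho_{\rm e}(t)-\rho_{\rm p}(t)-\nu(t)\|_\cC\le CZ\sqrt{\tilde\eps}.
\end{equation}
If moreover $\int\zeta(1,x)\,dx=1$, then for all $t\ge T$ and $L\ge1$,
\begin{equation}\label{eq:count}
\boxed{\ \min\Big\{\int_{|x|\le2L}\rho_{\rm e}(t),\ \int_{|x|\ge L}\rho_{\rm p}(t)\Big\}\ge Z\big(1-C\sqrt{L\tilde\eps}\big)\ }
\end{equation}
and
\begin{equation}\label{eq:proba}
p_Z(t)\ge1-\exp\big(-Z(1-C\sqrt{\tilde\eps})\big).
\end{equation}
\end{theorem}

\begin{remark}
Take $\theta=0$, fix $\alpha$ and $m$, and let $T\ge1$ be arbitrary. Then $\cE(t)\le CZ^{8/5}(\log Z)^{2/5}$. If $Z^2\le\Lambda\le Z^A$ for some fixed $A$, the right side of \eqref{eq:count} is $(1-o(1))Z$ for $L=Z^c$ and any $c<2/5$. Taking $L=1$ shows that the electrons sit on the nucleus.
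\end{remark}

\begin{remark}
The effect is different from charge renormalization, which divides a weak charge by approximately $1+\frac{2\alpha}{3\pi}\log(\Lambda/m)$ \cite{GLS}. For example, let $\alpha\to0$ with $Z=\alpha^{-3}$, $\Lambda=Z^2$, $T\ge1$ and $m$ fixed. That factor tends to $1$. Yet $\tilde\eps\to0$, with or without the exchange term.
\end{remark}

\begin{remark}
The first two terms of $\eps$ have a physical meaning. The second is small when the bare field $\alpha Z$ is much larger than the critical field $m^2$. This allows the radius of the nucleus to grow like $Z^{1/3}$, as for nuclear matter. For the first, Schwinger's rate suggests that a field $\alpha Z$ moves a charge $(\alpha Zt)^2$ in a short time $t$. This reaches $Z$ at $t=(\alpha^2Z)^{-1/2}$, which is the time scale in $\delta$ up to the logarithm. We do not claim that the exponents in $\eps$ are optimal.
\end{remark}

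\begin{remark}
Every state satisfies $|\rho_Q|\le C\Lambda^3$ \cite[Section 3.2]{Sabin1}. Screening in the sense of \eqref{eq:main} is therefore impossible when $\Lambda^3\ll Z$.
\end{remark}

Our second result applies to arbitrary radial initial states. Let
$$\eta(\tau)=\delta(\tau)^{1/4}+\Big(\frac{m^2}{\alpha Z}\Big)^{1/3}+\theta\alpha^{1/8}.$$

\begin{theorem}[Discharge]\label{th:discharge}
Let $E_0>0$ and $\varphi\in C_c^\infty(\R^3)$. There are constants $C$ and $Z_0$, depending only on $\theta,\alpha_0,\zeta,E_0,\varphi$, with the following property. Under \eqref{eq:H}, every radial solution of \eqref{eq:BDF} with $\cE(0)\le E_0\alpha Z^2$ satisfies
\begin{equation}\label{eq:discharge}
\Big|\frac1{|I|}\int_I\int_{\R^3}\varphi\,(\nu-\rho_Q)\,dx\,dt\Big|\le CZ\,\eta(|I|)
\end{equation}
for every bounded interval $I\subset[0,\infty)$ of positive length, and
\begin{equation}\label{eq:nowork}
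\sup_{t\ge0}|\cE(t)-\cE(0)|\le C\alpha Z^2\,\eta(T).
\end{equation}
\end{theorem}

The main example is $Q(0)=0$ with $\zeta(0,\cdot)\ne0$, that is, a bare nucleus at time zero. Take $\theta=0$ and fix $\alpha$ and $m$. By \eqref{eq:discharge}, the nucleus is screened on average over every time window much longer than $\sqrt{\log Z/Z}$. Suppose that it is then removed, so that $\zeta(1,\cdot)=0$. By \eqref{eq:nowork}, almost none of its Coulomb energy is recovered, however slow the removal. That energy remains in the electron-positron field.

\subsection{Strategy of the proof}

By \eqref{eq:work}, the energy is $Z$ times a space-time average of $V$. If the energy is at most $\cE_*$, the Cauchy-Schwarz inequality bounds this average by $C\cE_*^{1/2}$, which only gives $\cE_*\le CZ^2$. We prove the better bound $C\cE_*^{3/8}$, up to a logarithm and for $\theta=0$. It leads to $\cE_*\lesssim Z^{8/5}$.

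The gain comes from the partial waves of low angular momentum. In each of them the mean field drives a current, and this current is bounded by the square root of the kinetic energy in that wave. There are about $n^2$ waves with angular momentum below $n$. All of them see the same field, but they share the energy $\cE_*$, so we gain a factor $1/n$. The price is the reflection on the centrifugal barrier, which we bound by $n\cE_*^{1/4}$. The best choice is $n=\cE_*^{1/8}$.

\section{On the response of a partial wave to an electric field}\label{sec:wave}

In this section the potential is arbitrary, and $C$ denotes absolute constants.

\subsection{Notation}\label{sec:notation}

We recall the partial wave decomposition \cite[Section 4.6]{Thaller}. The space $L^2(\R^3,\C^4)$ is the direct sum, over $\kappa\in\mathbb Z\setminus\{0\}$, of $2|\kappa|$ copies of $L^2(\R_+,\C^2)$. The angular parts in the sector $\kappa$ are spherical harmonics of degree at most $|\kappa|$. On each copy, $D^0$ acts as
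$$h=\sigma p+W,\qquad p=-i\partial_r,\quad\sigma=\sigma_2,\quad W=m\sigma_3+\frac\kappa r\sigma_1,$$
where the $\sigma_j$ are the Pauli matrices. The space $C_c^\infty(0,\infty)$ is a core for $h$. The cut-off acts as $\Pi=\ind(|h|\le\sqrt{m^2+\Lambda^2})$.

Different values of $\kappa$ carry inequivalent representations of the group generated by rotations and parity. By Schur's lemma, a radial state acts on every copy in the sector $\kappa$ as the same operator $Q_\kappa$. The same holds for $R_Q$.

We now fix $\kappa$, drop it from the notation, and set
$$\mu=|\kappa|+m\ge1,\qquad P=\ind(h<0).$$
Functions on $\R_+$ are extended by zero to $\R$. On the whole line we use the massless operator $h_\flat=\sigma p$ and its negative projection $P_\flat=\frac12(1-\sigma\sgn p)$. We fix $J=[1/4,3]$ and $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/3,5/2]$.

\subsection{Motivation}

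For the Hamiltonian $h_\flat-V$, the density $\rho$ and the current $j$ obey the anomaly equation
$$\partial_tj+\partial_r\rho=\frac1\pi V'.$$
The current tested against a function $u(r)$ is the expectation of $u\sigma$. For $h$, this equation has an additional term coming from $[W,\sigma]$. That term couples right movers and left movers at all momenta, and it is too large to be estimated directly.

The Landau-Zener formula suggests that, in a field of size $F$, reflection only takes place at momenta $|p|\lesssim\sqrt F$. Above this scale we therefore replace $\sigma$ by $h/p$, which almost commutes with $h$. Below it, the Pauli principle bounds the reflection term by $\mu\sqrt F$. This is smaller than $F$ when $\mu^2\ll F$.

\subsection{Local estimates}

\begin{lemma}\label{lem:local}
Let $Q$ be self-adjoint with $\|Q\|\le1$, and let $k=\||h|^{1/2}Q\|_{\gS_2}$. Then
\begin{equation}\label{eq:Qloc}
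\|\langle p\rangle^{1/2}\chi Q\|_{\gS_2}\le Ck,\qquad\|\chi Q\|_{\gS_2}^2\le Ck,
\end{equation}
where $\langle p\rangle=\sqrt{1+p^2}$. Moreover,
\begin{equation}\label{eq:Ploc}
\|\chi P-P_\flat\chi\|_{\gS_2}\le C\sqrt\mu .
\end{equation}
\end{lemma}

\begin{proof}
The operator $h^2$ is diagonal, with entries $p^2+m^2+\kappa(\kappa\pm1)/r^2$, and $\kappa(\kappa\pm1)\ge0$. Hence every $\psi$ in the domain of $h$ lies in $H^1_0(\R_+)$ and satisfies $\|\psi'\|\le\|h\psi\|$. Since $\psi(0)=0$, we get $\|\chi\psi\|_{H^1}\le C\|h\psi\|$. Interpolation with $\|\chi\psi\|\le\|\psi\|$ gives $\|\chi\psi\|_{H^{1/2}}\le C\||h|^{1/2}\psi\|$, which is the first bound. The second follows from
$$\|\chi Q\|_{\gS_2}^2\le\|\ind(|p|\le k)\chi\|_{\gS_2}^2+k^{-1}\||p|^{1/2}\chi Q\|_{\gS_2}^2 .$$

For \eqref{eq:Ploc} we use the strong principal value integral $\sgn h=\pi^{-1}\int_\R(h-is)^{-1}ds$ and the same formula for $h_\flat$. It suffices to bound the integral of $\|S(s)\|_{\gS_2}$, where
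\begin{align*}
S(s)&=\chi(h-is)^{-1}-(h_\flat-is)^{-1}\chi\\
&=(h_\flat-is)^{-1}(-i\sigma\chi'-\chi W)(h-is)^{-1}.
\end{align*}
For any function $f$, we have $\|(h_\flat-is)^{-1}f\|_{\gS_2}\le C|s|^{-1/2}\|f\|_{L^2}$. The second line thus gives $\|S(s)\|_{\gS_2}\le C\mu|s|^{-3/2}$. Next, $\|(|s|+ip)\psi\|\le\|(h-is)\psi\|$, so that
$$\|\chi(h-is)^{-1}\|_{\gS_2}\le\|\chi(|s|+ip)^{-1}\|_{\gS_2}\le C|s|^{-1/2}.$$
The first line thus gives $\|S(s)\|_{\gS_2}\le C|s|^{-1/2}$. We use this bound for $|s|\le\mu$ and the previous one for $|s|>\mu$.
\end{proof}

Let $\lambda\ge1$. We say that an operator $Y$ is \emph{of type $(\lambda,A)$} if its kernel is $H^1$ in the first variable and
$$|Y(r,r')|+\lambda^{-1}|\partial_rY(r,r')|\le\lambda\,b(r)\,\ind\Big(|r-r'|\le\frac1{8\lambda}\Big)$$
for some function $b$ supported in $[1/2,2]$ with $\|b\|_{L^2}\le A$. Such an operator satisfies $Y=\chi Y=Y\chi$. We may regard it as acting on $\R_+$ or on $\R$.

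\begin{lemma}\label{lem:type}
If $Y$ is of type $(\lambda,A)$ and $Q,k$ are as in Lemma \ref{lem:local}, then
$$\|Y\|_{\gS_2}\le CA\sqrt\lambda,\qquad\|Y\|_{\gS_1}\le CA\lambda,\qquad|\tr(YQ)|\le CAk\sqrt{\log(2\lambda)} .$$
\end{lemma}

\begin{proof}
Integrating the kernel gives $\|Y\|_{\gS_2}+\lambda^{-1}\|pY\|_{\gS_2}\le CA\sqrt\lambda$. The trace norm bound follows from $Y=\chi(\lambda+ip)^{-1}\cdot(\lambda+ip)Y$ and $\|\chi(\lambda+ip)^{-1}\|_{\gS_2}\le C\lambda^{-1/2}$.

For fixed $r$, the Fourier transform of $Y(r,\cdot)$ is bounded by $Cb(r)$ and has $L^2$ norm at most $C\sqrt\lambda\,b(r)$. Splitting at frequency $\lambda$, we find $\|Y(r,\cdot)\|_{H^{-1/2}}^2\le Cb(r)^2\log(2\lambda)$. Hence $\|Y\langle p\rangle^{-1/2}\|_{\gS_2}\le CA\sqrt{\log(2\lambda)}$. We conclude by writing $YQ=Y\langle p\rangle^{-1/2}\cdot\langle p\rangle^{1/2}\chi Q$ and using \eqref{eq:Qloc}.
\end{proof}

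Fix a real even function $G\in C_c^\infty(-1/8,1/8)$ with $\int G=1$, and let
$$\Gamma(s)=i\int_{-\infty}^s\big(2G(2s')-G(s')\big)\,ds'.$$
Then $\Gamma\in C_c^\infty(-1/8,1/8)$ as well. Let $g_\lambda$ be the convolution with $\lambda G(\lambda\,\cdot)$, and let $c_\lambda$ be the convolution with $\Gamma(\lambda\,\cdot)$. They satisfy
\begin{equation}\label{eq:pc}
p\,c_\lambda=g_{2\lambda}-g_\lambda,\qquad\|g_\lambda\|\le C,\qquad\|c_\lambda\|\le C/\lambda .
\end{equation}
Let $w$ and $f$ be matrix-valued functions, with $w$ supported in $[1/2,2]$, $\|w\|_{C^1}\le1$ and $\|f'\|_{L^2(J)}\le1$. We shall constantly use the following table.
\begin{equation}\label{eq:table}
\begin{array}{|c|c|c|c|c|}
\hline
\text{operator}&wg_\lambda&wc_\lambda&w[f,g_\lambda]&w[f,c_\lambda]\\
\hline
\text{type}&(\lambda,C)&(\lambda,C/\lambda)&(\lambda,C/\lambda)&(\lambda,C/\lambda^2)\\
\hline
\end{array}
\end{equation}
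The first two entries are immediate. For the last two, let $f_*(r)=\lambda\int_{|s-r|\le1/(8\lambda)}|f'(s)|\,ds$. On the support of the kernel, $|f(r)-f(r')|\le f_*(r)/\lambda$. We can then take for $b$ a multiple of $|f'|+f_*$, whose norm in $L^2(1/2,2)$ is at most $C$.

\subsection{The anomaly equation with remainder}

Let $F\ge2$ and assume that $\mu\le\sqrt F$. Set $\lambda_0=\sqrt F$, and let $\lambda_1=2^j\lambda_0$ with $j$ the integer such that $F\le\lambda_1<2F$. Sums over $\lambda$ run over $\lambda_0,2\lambda_0,\dots,\lambda_1/2$. In particular $\mu\le\lambda$ in every term. We put $c=\sum_\lambda c_\lambda$ and $\ell=\sqrt{\log(4F)}$.

For a smooth scalar function $u$ supported in $[1/2,2]$, our modified current is
\begin{equation}\label{eq:B}
B_u=u\,(\sigma g_{\lambda_1}+Wc)=u\,(\sigma g_{\lambda_0}+hc).
\end{equation}
The two expressions agree by \eqref{eq:pc}.

\begin{proposition}[Anomaly in a Partial Wave]\label{prop:anomaly}
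Let $Q=\Pi Q\Pi$ be self-adjoint and such that $\gamma=P+Q$ satisfies $0\le\gamma\le1$. Let $k=\||h|^{1/2}Q\|_{\gS_2}$. If $\|u\|_{C^1}\le1$, then
\begin{equation}\label{eq:Bbounds}
|\tr(B_uQ)|\le C\ell k,\qquad\|[\gamma,B_u]\|_{\gS_2}^2\le C(k+\mu).
\end{equation}
Assume in addition that $Q$ depends on time and solves
$$i\dot Q=[h-\Pi(V+X)\Pi,\gamma].$$
Here $V$ is a bounded real function with $\|V'\|_{L^2(J)}\le2F$, and $X$ is a bounded operator; both may depend on time. If $\|u\|_{C^{17}}\le1$, then
\begin{multline}\label{eq:anomaly}
\Big|\frac d{dt}\tr(B_uQ)-\frac1\pi\int uV'\,dr-i\tr\big(X[\gamma,B_u]\big)\Big|\\
\le C\Big(\ell k+\mu\sqrt F+\|V+X\|\,F\,(F/\Lambda)^{16}\Big).
\end{multline}
\end{proposition}

\begin{proof}
We write $B=B_u$.

\medskip\noindent\emph{Step 1: proof of \eqref{eq:Bbounds}.} By \eqref{eq:table}, $B_0=u\sigma g_{\lambda_1}$ is of type $(\lambda_1,C)$, and $uWc_\lambda$ is of type $(\lambda,C\mu/\lambda)$. Since $\sum_\lambda\mu/\lambda\le2$, Lemma \ref{lem:type} gives the first bound. It also gives $\|B-B_0\|_{\gS_2}\le C\sqrt\mu$. By \eqref{eq:pc}, both $B$ and $B_0$ have norm at most $C$.

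From \eqref{eq:Qloc} and $B=\chi B\chi$ we get $\|[Q,B]\|_{\gS_2}^2\le Ck$. By \eqref{eq:Ploc} and its adjoint, $[P,B_0]$ differs from $\chi[P_\flat,B_0]\chi$ by at most $C\sqrt\mu$ in $\gS_2$. Finally, $[P_\flat,B_0]=[P_\flat,u]\sigma g_{\lambda_1}$. The kernel of $[P_\flat,u]$ is a constant matrix times $(u(r)-u(r'))/(r-r')$, which has norm at most $C$ in $L^2(\R^2)$. This proves the second bound.

\medskip\noindent\emph{Step 2: removal of the cut-off.} Since $\gamma$ commutes with $\Pi$, we have $[\Pi(V+X)\Pi,\gamma]=\Pi[V+X,\gamma]\Pi$. Together with $[h,P]=0$, this gives
\begin{equation}\label{eq:identity}
\frac d{dt}\tr(BQ)=i\tr([h,B]Q)-i\tr([V,B]\gamma)+i\tr(X[\gamma,B])+\mathcal R,
\end{equation}
where $|\mathcal R|\le2\|V+X\|\,\|B-\Pi B\Pi\|_{\gS_1}$.

All derivatives of $W$ on $J$, up to a fixed order, are bounded by $C\mu\le C\lambda$. Hence $h^{16}B$ and $Bh^{16}$ are sums of operators of type $(\lambda,C\lambda^{16})$, one for each dyadic $\lambda\in[\lambda_0,\lambda_1]$. Their trace norms are at most $CF^{17}$. Since $|h|\ge\Lambda$ on the range of $1-\Pi$,
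$$\|B-\Pi B\Pi\|_{\gS_1}\le\|(1-\Pi)B\|_{\gS_1}+\|B(1-\Pi)\|_{\gS_1}\le CF(F/\Lambda)^{16}.$$

\medskip\noindent\emph{Step 3: the commutator with $h$.} The second expression in \eqref{eq:B} yields
$$[h,B]=-i\sigma B_{u'}+u[W,\sigma g_{\lambda_0}]+\sum_\lambda uh[W,c_\lambda].$$
As in Step 1, the first term contributes at most $C\ell k$ to $\tr([h,B]Q)$. The second term equals $u[W,\sigma]g_{\lambda_0}+u\sigma[W,g_{\lambda_0}]$ and is of type $(\lambda_0,C\mu)$. Using its trace norm and $\|Q\|\le1$, we see that it contributes at most $C\mu\sqrt F$. For the last terms, \eqref{eq:pc} gives
$$uh[W,c_\lambda]=-iu\sigma W'c_\lambda+u\sigma[W,g_{2\lambda}-g_\lambda]+uW[W,c_\lambda].$$
This operator is of type $(\lambda,C\mu/\lambda)$, so the sum over $\lambda$ contributes at most $C\ell k$. Thus
$$|\tr([h,B]Q)|\le C(\ell k+\mu\sqrt F).$$

\medskip\noindent\emph{Step 4: the commutator with $V$.} The first expression in \eqref{eq:B} yields
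$$[V,B]=Y+\sum_\lambda uW[V,c_\lambda],\qquad Y=u\sigma[V,g_{\lambda_1}].$$
The term of index $\lambda$ is of type $(\lambda,C\mu F/\lambda^2)$. The sum therefore has trace norm at most $C\mu F/\lambda_0=C\mu\sqrt F$. The operator $Y$ is of type $(\lambda_1,C)$, because $F\le\lambda_1$. Hence $|\tr(YQ)|\le C\ell k$ and, by \eqref{eq:Ploc},
$$|\tr(YP)-\tr(YP_\flat)|=|\tr(Y(\chi P-P_\flat\chi))|\le C\sqrt{\lambda_1\mu}\le C\mu\sqrt F .$$

It remains to compute $\tr(YP_\flat)$. The kernel of $\sgn p$ is $i/(\pi(r-r'))$. Since $\tr_{\C^2}\sigma=0$ and $\tr_{\C^2}\sigma^2=2$, we obtain
$$-i\tr(YP_\flat)=\frac1\pi\iint u(r)\,\frac{V(r)-V(r-s)}s\,\lambda_1G(\lambda_1s)\,ds\,dr .$$
To justify this formula, replace $\sgn p$ by $e^{-\epsilon|p|}\sgn p$ and let $\epsilon\to0$, using that $Y$ is trace class and that the double integral converges absolutely.

Now write the difference quotient as $\int_0^1V'(r-vs)\,dv$ and shift the variable $r$. Since $\int G=1$ and $|u(r+vs)-u(r)|\le|s|$, the right side differs from $\pi^{-1}\int uV'$ by at most $C\|V'\|_{L^1(J)}/\lambda_1\le C$. Inserting all these estimates in \eqref{eq:identity} proves \eqref{eq:anomaly}.
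\end{proof}

\section{Mean value of the electric field in the Dirac sea}\label{sec:mean}

\subsection{Main result}

We return to three dimensions, but still prescribe the potential. Let $I$ be a compact interval and $a\ge0$. Let $V\in C(I,\dot H^1(\R^3))$ be real and radial. Let $Q\in C^1(I,\gX)$ be a family of radial states solving
\begin{equation}\label{eq:linear}
i\dot Q=\big[D^0-\Pi(V+aR_Q)\Pi,\;P^0_-+Q\big].
\end{equation}
We assume that, throughout $I$,
\begin{equation}\label{eq:bounds}
\Kin(Q)\le\cK,\qquad\|\nabla V\|_{L^2}\le F,\qquad\|V\|_{L^\infty}+a\|R_Q\|\le\mathcal U .
\end{equation}

\begin{proposition}[Bound on the Mean Field]\label{prop:mean}
Assume that $F\ge4$, $\Lambda\ge F^{3/2}$ and $\mathcal U\le\Lambda^2$. Let $0<\tau\le1$. Let $f(t,x)$ be smooth, radial in $x$, supported in $|x|\le R_0$, and such that $\|f(t)\|_{C^{17}}+\tau\|\partial_tf(t)\|_{C^{17}}\le1$ on $I$. Then
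\begin{equation}\label{eq:mean}
\boxed{\ \Big|\int_I\int_{\R^3}fV\,dx\,dt\Big|\le C\,(|I|+\tau)\,\mathcal S\ }
\end{equation}
where $C$ depends only on $R_0$ and
$$\mathcal S=\frac{(\cK F\log F)^{1/4}}{\sqrt\tau}+\sqrt F+(mF)^{2/3}+\sqrt a\,(\cK+F^2)^{3/8}F^{1/4}.$$
\end{proposition}

\begin{remark}
For $a=0$, this is a lower bound on pair creation in an external field. Let $V=FV_0$ with a fixed non-zero radial $V_0\in C_c^\infty$, fix $m$, and let $|I|=1$. For large $F$, the kinetic energy must reach $cF^3/\log F$ during $I$, whatever the initial radial state. Schwinger's rate predicts $F^2$ pairs, each of energy $F$. The bound agrees with this prediction up to the logarithm.
\end{remark}

\subsection{Estimate on one shell}

\begin{lemma}\label{lem:shell}
Assume \eqref{eq:linear} and \eqref{eq:bounds} with $F\ge2$, and let $\tau>0$. Let $u(t,r)$ be smooth and supported in $r\in[1/2,2]$, with $\|u(t)\|_{C^{17}}+\tau\|\partial_tu(t)\|_{C^1}\le1$. Then
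\begin{multline*}
\frac1{|I|+\tau}\Big|\int_I\int uV'\,dr\,dt\Big|\le C\Big[\Big(1+\frac1\tau\Big)^{1/2}(\cK F\log F)^{1/4}+(1+m)\sqrt F\\
+\sqrt a\,(\cK+F^2)^{3/8}F^{1/4}+\mathcal UF(F/\Lambda)^{16}\Big].
\end{multline*}
\end{lemma}

\begin{proof}
We claim that, for every integer $n\ge1$, the left side is at most
\begin{equation}\label{eq:n}
C\Big[\frac{(1+1/\tau)\,\ell\sqrt\cK+a(\cK+F^2)^{3/4}}n+(n+m)\sqrt F+\mathcal UF(F/\Lambda)^{16}\Big].
\end{equation}
The lemma follows, because $\inf_{n\ge1}(x/n+n\sqrt F)\le2x^{1/2}F^{1/4}+\sqrt F$ for all $x\ge0$.

We have $\|V'\|_{L^2(J)}\le2F$. If $n+m>\sqrt F$, the claim is thus a consequence of the Cauchy-Schwarz inequality. Assume that $n+m\le\sqrt F$. Proposition \ref{prop:anomaly} then applies in every sector $|\kappa|\le n$, with $X=a(R_Q)_\kappa$.

Let $k_\kappa(t)=\||h_\kappa|^{1/2}Q_\kappa(t)\|_{\gS_2}$. By \eqref{eq:kin}, $\sum_\kappa2|\kappa|k_\kappa^2\le\cK$. The sectors $|\kappa|\le n$ have total multiplicity $2n(n+1)$, so at every time
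\begin{equation}\label{eq:share}
\sum_{|\kappa|\le n}2|\kappa|\,k_\kappa\le2n\sqrt\cK .
\end{equation}

Since $B_u$ is linear in $u$, the time dependence of $u$ adds the term $\tr(B_{\partial_tu}Q_\kappa)$ to the derivative of $\tr(B_uQ_\kappa)$. By \eqref{eq:Bbounds}, this term is at most $C\ell k_\kappa/\tau$. We multiply the identity behind \eqref{eq:anomaly} by $2|\kappa|$, sum over $|\kappa|\le n$, integrate over $I$, and divide by $2n(n+1)$. The term $\int uV'$ is the same in all sectors. By \eqref{eq:Bbounds} and \eqref{eq:share}, the boundary terms in time are at most $C\ell\sqrt\cK/n$. We obtain \eqref{eq:n}, provided that the sum of the exchange terms satisfies
\begin{equation}\label{eq:exchange}
|\tr(R_Q\mathbf Y)|\le Cn\,(\cK+F^2)^{3/4}.
\end{equation}
Here $\mathbf Y$ is the operator on $L^2(\R^3,\C^4)$ which acts as $[\gamma_\kappa,B_u]$ in the sectors $|\kappa|\le n$ and vanishes in the others.

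Let us prove \eqref{eq:exchange}. By \eqref{eq:Bbounds}, \eqref{eq:share} and $n(n+m)\le F$,
$$\|\mathbf Y\|_{\gS_2}^2\le C\big(n\sqrt\cK+n^2(n+m)\big)\le Cn(\sqrt\cK+F).$$
The kernel $\mathbf Y(x,y)$ vanishes unless $|x|\in J$ or $|y|\in J$. On its support, with $\hat x=x/|x|$,
$$|x-y|\ge\tfrac12\max(|x|,|y|)\,|\hat x-\hat y|\ge\tfrac18|\hat x-\hat y|.$$
For fixed $|x|$ and $y$, the kernel is a combination of spherical harmonics in $\hat x$ of degree at most $n$. Any such function $v$ satisfies $\|v\|_{L^\infty}\le Cn\|v\|_{L^2(S^2)}$. Treating the regions $|\hat x-\hat y|\le1/n$ and $|\hat x-\hat y|>1/n$ separately, we find
$$\int_{S^2}\frac{|v(\hat x)|^2}{|\hat x-\hat y|}\,d\hat x\le Cn\|v\|_{L^2(S^2)}^2 .$$
Therefore $\Ex(\mathbf Y)\le Cn\|\mathbf Y\|_{\gS_2}^2\le Cn^2(\sqrt\cK+F)$. Now \eqref{eq:exchange} follows from $|\tr(R_Q\mathbf Y)|\le\Ex(Q)^{1/2}\Ex(\mathbf Y)^{1/2}$ and \eqref{eq:kato}.
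\end{proof}

\subsection{Summation over the shells}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $w(t,r)=\int_{|x|\le r}f(t,x)\,dx$. Since $V$ is radial and tends to zero at infinity,
$$\int_{\R^3}fV\,dx=-\int_0^\infty wV'\,dr .$$
We have $w(t,r)=r^3\int_{|y|\le1}f(t,ry)\,dy$, and $w$ does not depend on $r$ for $r\ge R_0$. A dyadic partition of unity therefore gives
$$w=\sum_{R\in2^{\mathbb Z}}\min(R,1)^3\,u_R,$$
where $u_R$ is supported in $r\in[R/2,2R]$ and
$$R^j\big(|\partial_r^ju_R|+\tau|\partial_t\partial_r^ju_R|\big)\le C,\qquad0\le j\le17.$$
Set $A_R=(|I|+\tau)^{-1}|\int_I\int u_RV'\,dr\,dt|$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:trivial}
A_R\le CFR^{-1/2}.
\end{equation}
Hence the shells with $R<F^{-1/5}$ or $R>F$ contribute at most $C\sqrt F$ to $\sum_R\min(R,1)^3A_R$.

Now let $F^{-1/5}\le R\le F$. We take $R$ as the new unit of length and of time. Equation \eqref{eq:linear} keeps its form, with the same $a$ and with potential $RV(R\,\cdot,R\,\cdot)$. The parameters become
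$$(\cK,F,\mathcal U,m,\Lambda,\tau,|I|)\longmapsto\big(R\cK,\sqrt RF,R\,\mathcal U,Rm,R\Lambda,\tau/R,|I|/R\big),$$
and the integral $\int_I\int u_RV'$ is unchanged. We have $2\le\sqrt RF\le F^{3/2}$. Since $F\le\Lambda^{2/3}$, the last term in Lemma \ref{lem:shell} is at most
$$R^{3/2}\Lambda^2F\,\big(F^{11/10}/\Lambda\big)^{16}\le\Lambda^{11/3}\Lambda^{-4}\le1,$$
so it is absorbed by the second term. As $\tau\le1$, the lemma gives
\begin{multline}\label{eq:AR}
A_R\le C\Big[\frac{(1+R)^{1/2}}{R^{5/8}}\,\frac{(\cK F\log F)^{1/4}}{\sqrt\tau}+\frac{\sqrt F}{R^{3/4}}\\
+\frac{\sqrt a\,(\cK+F^2)^{3/8}F^{1/4}}{R^{1/2}}+mR^{1/4}\sqrt F\Big].
\end{multline}
After multiplication by $\min(R,1)^3$, the first three terms are summable over $R\in2^{\mathbb Z}$. We combine the fourth with \eqref{eq:trivial} and use
$$\sum_{R\in2^{\mathbb Z}}\min\big(mR^{1/4}\sqrt F,\;FR^{-1/2}\big)\le C(mF)^{2/3}.$$
This proves \eqref{eq:mean}.
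\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:discharge}}\label{sec:proof}

Constants may now depend on the data listed in the theorems. We first estimate the part of the density that is not carried by real particles. This is the standard vacuum polarization bound, see \cite{HLS09,GLS}.

\begin{lemma}\label{lem:offdiag}
For every state $Q$,
$$\|\rho_Q-\rho_{\rm e}+\rho_{\rm p}\|_\cC^2\le C\log(2+\Lambda/m)\Kin(Q).$$
\end{lemma}

\begin{proof}
For $\xi\in\R^3$, let $E(\xi)=\sqrt{m^2+|\xi|^2}$, and let $P^0_\pm(\xi)$ be the symbols of $P^0_\pm$. Then
$$\|P^0_-(\xi')P^0_+(\xi)\|\le\|P^0_+(\xi)-P^0_+(\xi')\|\le|\xi-\xi'|/E(\xi).$$
For a real function $U\in\dot H^1(\R^3)$, this gives
\begin{equation}\label{eq:HS}
\big\|U_{-+}\Pi|D^0|^{-1/2}\big\|_{\gS_2}^2\le C\|\nabla U\|_{L^2}^2\int_{|\xi|\le\Lambda}\frac{d\xi}{E(\xi)^3}\le C\log\Big(2+\frac\Lambda m\Big)\|\nabla U\|_{L^2}^2 .
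\end{equation}
We have $\int U(\rho_Q-\rho_{\rm e}+\rho_{\rm p})=2\operatorname{Re}\tr(U_{-+}Q_{+-})$. The lemma follows from \eqref{eq:HS}, \eqref{eq:kin} and the duality between $\dot H^1$ and $\cC$.
\end{proof}

\subsection{The self-consistent estimate}

Let $Q$ be a radial solution with $\cE(0)\le E_0\alpha Z^2$. By \eqref{eq:work} and \eqref{eq:coercive}, $|\dot\cE|\le\sqrt{2\alpha\cE}\,\|\dot\nu\|_\cC$. Since $\int_0^\infty\|\dot\nu\|_\cC\,dt\le CZ$, we obtain the a priori bound
\begin{equation}\label{eq:apriori}
\sup_{t\ge0}\cE(t)\le C\alpha Z^2 .
\end{equation}

Let $0<\tau\le1$ be such that $\delta:=\delta(\tau)\le1$, and define
$$\en=\max\Big\{\delta,\ \sup_{t\ge0}\frac{\cE(t)}{\alpha Z^2}\Big\}\le C .$$
By \eqref{eq:coercive}, the first two bounds in \eqref{eq:bounds} hold for all times with
$$\cK=C\alpha Z^2\en,\qquad F=\sqrt{8\pi\en}\,\alpha Z .$$

We check the other assumptions of Proposition \ref{prop:mean}, with $a=\theta\alpha$. Since $\en\ge\delta$, we have $8\pi Z\log Z\le F^2\le CZ^2$. For $Z_0$ large enough, this gives $F\ge4$ and $F^{3/2}\le Z^2\le\Lambda$. The Fourier transform of $\rho_Q$ is supported in the ball of radius $2\Lambda$, and $\|\rho_Q\|_\cC\le CZ$ by \eqref{eq:apriori}. Hence
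$$\|V\|_{L^\infty}\le CZ+C\sqrt\Lambda\,\|\rho_Q\|_\cC\le C\Lambda.$$
By \eqref{eq:kato}, $\|R_Q\|\le C\Lambda$ as well. We may thus take $\mathcal U=\Lambda^2$.

It remains to insert $\cK$ and $F$ in $\mathcal S$. We have $(\alpha Z)^{-1}\le C\delta$ and $\delta\le\en\le C$, so the term $\sqrt F$ is bounded by $C\alpha Z\delta^{1/4}\en^{3/8}$. For every test function $f$ as in Proposition \ref{prop:mean}, we obtain
\begin{equation}\label{eq:key}
\Big|\int_I\int_{\R^3}fV\Big|\le C(|I|+\tau)\,\alpha Z\,\Phi,
\end{equation}
where
$$\Phi=\delta^{1/4}\en^{3/8}+\Big(\frac{m^2}{\alpha Z}\Big)^{1/3}\en^{1/3}+\theta\alpha^{1/8}\en^{1/2}.$$

Suppose that $\delta(T)\le1$ and take $\tau=\min(1,T)$. The function $f(t,x)=(\partial_s\zeta)(t/T,x)$ is then admissible, up to a constant factor. We have $\dot\nu=(Z/T)f$, which vanishes for $t\ge T$. We apply \eqref{eq:key} on $I=[0,\min(t,T)]$, for which $|I|+\tau\le2T$. With \eqref{eq:work}, this gives
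\begin{equation}\label{eq:gain}
\sup_{t\ge0}|\cE(t)-\cE(0)|\le C\alpha Z^2\,\Phi .
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\delta(T)>1$, the energy bound follows from \eqref{eq:apriori}. Otherwise, since $\cE(0)=0$, estimate \eqref{eq:gain} gives $\en\le\delta+C\Phi$. One of the four terms on the right is at least $\en/4$. In these four cases we find respectively
$$\en\le4\delta,\qquad\en\le C\delta^{2/5},\qquad\en\le\frac{Cm}{\sqrt{\alpha Z}},\qquad\en\le C\theta\alpha^{1/4}.$$
Hence $\en\le C\eps$. Together with \eqref{eq:coercive}, this proves \eqref{eq:main} and $\Kin(Q)\le C\alpha Z^2\eps$. Lemma \ref{lem:offdiag} then yields \eqref{eq:real}.

Let $\varphi_L=\varphi_1(\cdot/L)$, where $\varphi_1$ is smooth and $\ind_{|x|\le1}\le\varphi_1\le\ind_{|x|\le2}$. We have $\|\nabla\varphi_L\|_{L^2}\le C\sqrt L$. For $t\ge T$ and $L\ge1$ we also have $\int\varphi_L\nu=Z$. By \eqref{eq:real},
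$$\int\varphi_L(\rho_{\rm e}-\rho_{\rm p})\ge Z\big(1-C\sqrt{L\tilde\eps}\big).$$
The left side is at most $\int_{|x|\le2L}\rho_{\rm e}$. Since $\tr_0Q=0$, it also equals $\int(1-\varphi_L)(\rho_{\rm p}-\rho_{\rm e})$, which is at most $\int_{|x|\ge L}\rho_{\rm p}$. This proves \eqref{eq:count}. In particular, $N(t)\ge Z(1-C\sqrt{\tilde\eps})$.

Finally, a pure quasi-free state $\omega$ with one-particle density matrix $\gamma_0$ of finite trace satisfies
$$\omega(e^{-s\cN/2})=\det\sqrt{1-(1-e^{-s})\gamma_0},\qquad s\ge0,$$
by \cite[Section 2.4]{Sabin1}. For $\omega=\omega_{Q(t)}$ we have $\tr\gamma_0=2N(t)$ \cite[Section 2.6]{Sabin1}, and therefore
\begin{equation}\label{eq:laplace}
\omega_{Q(t)}(e^{-s\cN/2})\le\exp\big(-(1-e^{-s})N(t)\big).
\end{equation}
Letting $s\to\infty$ gives $p_Z(t)\ge1-e^{-N(t)}$, and \eqref{eq:proba} follows.
\end{proof}

\begin{remark}
By \eqref{eq:laplace} and Markov's inequality, the probability of finding fewer than $(1-s)N(t)$ pairs is at most $\exp(-s^2N(t)/2)$, for $0<s<1$. When $\tilde\eps\to0$, there are thus at least $(1-o(1))Z$ pairs with probability tending to one.
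\end{remark}

\begin{proof}[Proof of Theorem \ref{th:discharge}]
If $\delta(T)>1$, then \eqref{eq:nowork} follows from \eqref{eq:apriori}. Otherwise it follows from \eqref{eq:gain}, because $\en\le C$ implies $\Phi\le C\eta(T)$.

Likewise, \eqref{eq:discharge} follows from \eqref{eq:apriori} if $\delta(|I|)>1$. Assume that $\delta(|I|)\le1$. Since $\nu-\rho_Q$ is radial, we may replace $\varphi$ by its spherical average. Then
$$\int\varphi\,(\nu-\rho_Q)=\frac1{4\pi\alpha}\int(-\Delta\varphi)\,V.$$
We conclude by applying \eqref{eq:key} with $f$ proportional to $\Delta\varphi$ and $\tau=\min(1,|I|)$.
\end{proof}

\appendix

\section{The Cauchy problem}\label{app}

We adapt the argument of \cite{HLSp} to \eqref{eq:BDF}, with $\nu\in C^1([0,\infty),\cC)$ and $\theta\alpha<4/\pi$. Constants here may depend on $\Lambda$ and $m$.

Let $\gY$ be the Banach space of bounded operators $H=\Pi H\Pi$ such that $H_{+-}$ and $H_{-+}$ are Hilbert-Schmidt. Multiplication of block matrices shows that, for $H\in\gY$ and $Y\in\gX$, the operators $HY$, $YH$ and $[H,P^0_-]$ belong to $\gX$, with continuous dependence. It also shows that
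\begin{equation}\label{eq:cyclic}
\tr_0[H,Y]=0,\qquad\tr_0[H,P^0_-]=0,\qquad\tr_0\big(H[H,P^0_-]\big)=0 .
\end{equation}

For $U\in\dot H^1(\R^3)$, the Sobolev inequality and \eqref{eq:HS} give $\|\Pi U\Pi\|_\gY\le C\|\nabla U\|_{L^2}$. The density satisfies $\int U\rho_Q=\tr_0(\Pi U\Pi Q)$ and $\|\rho_Q\|_\cC\le C\|Q\|_\gX$ \cite[Lemma 1]{HLS09}. Hardy's inequality gives $\|R_Q\|_{\gS_2}\le2\Lambda\|Q\|_{\gS_2}$. Hence
$$H_Q=\Pi(D^0-V-\theta\alpha R_Q)\Pi$$
is a continuous affine function of $(Q,\nu)\in\gX\times\cC$ with values in $\gY$.

Equation \eqref{eq:BDF} reads $i\dot Q=[H_Q,P^0_-+Q]$. By the Cauchy-Lipschitz theorem, it has a unique maximal $C^1$ solution among the self-adjoint elements of $\gX$. The operator $P^0_-+Q(t)$ is the conjugate of $P^0_-+Q(0)$ by the unitary propagator of $H_{Q(t)}$. Thus $Q(t)$ remains a state, and $P^0_-+Q(t)$ remains a projection if it is one initially. If $\nu$ is radial, the equation is invariant under rotations and parity, so radial states are preserved by uniqueness.

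By \eqref{eq:cyclic}, $\tr_0\dot Q=0$. Using $H[H,Q]=[H,HQ]$, we also get $\tr_0(H_Q\dot Q)=0$. Differentiating the energy gives
$$\dot\cE=\tr_0(H_Q\dot Q)+\int\dot\nu\,V=\int\dot\nu\,V,$$
which is \eqref{eq:work}. By \eqref{eq:coercive}, $|\dot\cE|\le\sqrt{2\alpha\cE}\,\|\dot\nu\|_\cC$, so $\cE$ and $\Kin(Q)$ are bounded on bounded time intervals. Since $\|Q\|_\gX\le C(1+\Kin(Q))$ for every state, the solution is global.

\end{document}
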